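\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{athm}{Theorem}
\renewcommand{\theathm}{\Alph{athm}}
\newtheorem{acor}{Corollary}[athm]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GrCob}{\mathrm{GrCob}}
\newcommand{\GFT}{\mathrm{GFT}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Cospan}{\mathrm{Cospan}}
\newcommand{\ST}{\mathrm{ST}}
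\newcommand{\rel}{\mathrm{rel}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ei}{\mathbf{E}_\infty}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\colim}{colim}

\title{Uniqueness of string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary space $M$ and an $\Ei$-ring spectrum $R$, we classify the extensions of the functor $X\mapsto R[\Map(X,M)]$ to a field theory on the $\infty$-category $\GrCob$ of graph cobordisms. An extension exists if and only if $M$ satisfies $R$-oriented Poincar\'e duality, and the space of all extensions is the space of fundamental classes of $M$. In particular, for a closed connected oriented manifold with any fundamental group, the whole system of higher string operations with ordinary coefficients is unique up to a contractible choice. We also determine all individual string operations that are natural in the source space.
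\end{abstract}
\maketitle

\section{Introduction}

String topology studies operations on the homology of the mapping spaces $M^X=\Map(X,M)$ of a closed oriented manifold $M$, beginning with the loop product of Chas and Sullivan \cite{CS}. Bianchi \cite{Bi} assembled these operations into a \emph{graph field theory} $\GFT_M$. This is a symmetric monoidal functor on the opposite of the $\infty$-category $\GrCob$ of graph cobordisms between spaces, and its value at $X$ is the chain complex of $M^X$. It contains the loop product, and its restriction to surfaces gives operations parametrised by the moduli spaces of Riemann surfaces of all genera.

Bianchi and Zhang \cite{BZ} then found a universal property of $\GrCob$: an $\Ei$-Frobenius algebra $A$ in a suitable $\infty$-category extends uniquely to a field theory whose value at $X$ is the factorization homology $\int_XA$. This describes the theories whose values on all spaces are determined by their values on finite sets. String topology is in general not among them. As observed in \cite[Remark 1.5]{BZ}, when $M$ is not simply connected the cochains on its free loop space need not be the Hochschild homology of $C^*(M)$, and the universal property then says nothing about $\GFT_M$.

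Two basic questions therefore remain: which spaces have a string topology, and how many do they have? The goal of this article is to answer both, with no assumption on $M$. To state the answer we need three definitions.

\begin{definition}\label{defn:U}
Throughout, $\V$ is a pointed presentably symmetric monoidal $\infty$-category, for instance $\Mod_R$ for an $\Ei$-ring spectrum $R$. For a space $S$ we write $\one[S]:=\colim_S\one\in\V$.

We let $\cP$ be either the trivial group or the Picard groupoid $\Pic(\V)$, and we let $\U:=\V\otimes_\cP*$ be the symmetric monoidal quotient of $\V$ by $\cP$. It has the same objects as $\V$, and a morphism $V\to V'$ in $\U$ consists of a \emph{twist} $P\in\cP$ and a morphism $P\otimes V\to V'$ in $\V$. Recording the twist defines a fibration $\U\to B\cP$ with fibre $\V$.
\end{definition}

The twists account for the degree shifts and determinant local systems in string topology; compare \cite[Remark 1.5]{BZ}.

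\begin{definition}\label{defn:fund}
Let $M$ be a space. We write $p^*\colon\V\to\Fun(M,\V)$ for the constant diagram functor, and $p_!$ and $p_*$ for its left and right adjoints. A morphism $\one\to\one[M]$ in $\U$, that is, a class $c\colon P\to\one[M]$, is a \emph{fundamental class} if the cap product
\[
c\cap-\colon\ P\otimes p_*L\xrightarrow{c\otimes1}\one[M]\otimes p_*L\simeq p_!p^*p_*L\longrightarrow p_!L
\]
is an equivalence for all local systems $L\colon M\to\V$.
\end{definition}

For example, an $R$-oriented closed $d$-manifold or Poincar\'e complex has a fundamental class in $\Mod_R$, with twist $P=R[d]$.

\begin{definition}\label{defn:ST}
Let $F\colon(\Ss,\sqcup)^\op\to\U$ be the symmetric monoidal functor $X\mapsto\one[M^X]$. A \emph{string topology on $M$} is a symmetric monoidal extension $Z\colon\GrCob^\op\to\U$ of $F$ along the inclusion $\Ss\hookrightarrow\GrCob$. We write $\ST(M)$ for the space of these extensions. Evaluation at the graph cobordism $\lambda=(*\to*\leftarrow\emptyset)$ defines a map
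\[
\ev\colon\ST(M)\longrightarrow\U(\one,\one[M]).
\]
\end{definition}

Nothing is assumed about the values of $Z$ on graph cobordisms, except that they are functorial and monoidal.

\begin{athm}\label{thm:A}
For every space $M$, the map $\ev$ is an inclusion of path components, and its image consists of the fundamental classes of $M$.
\end{athm}

The theorem makes three assertions. First, a space with a fundamental class has a string topology. For oriented Poincar\'e duality spaces this existence statement is due to Bianchi \cite{Bi}, and we obtain a new proof of it. Second, a space with a string topology satisfies Poincar\'e duality. Third, the class $Z(\lambda)$ determines every other operation, for all graphs and all families of graphs, together with all coherences. The second and third assertions are the new ones. With ordinary coefficients they take the following form.

\begin{acor}\label{cor:A1}
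Let $R$ be a discrete commutative ring, let $\V=\Mod_R$ and $\cP=\Pic(\V)$, and let $M$ be a connected space. Then $\ST(M)$ is contractible if $M$ has a fundamental class, and empty otherwise.
\end{acor}

Thus, once the twisting in \cite{Bi} is read as in Definition \ref{defn:U}, $\GFT_M$ is the only string topology on a closed connected oriented manifold. Uniqueness also gives structural properties without any further construction.

\begin{acor}\label{cor:A2}
Write $Z_{M,c}$ for the string topology on $M$ with fundamental class $c$.
\begin{enumerate}
\item For any map of spaces $E\to S$, the space of families of string topologies on its fibres is equivalent to the space of fibrewise fundamental classes. In particular every string topology, however it is constructed, is invariant under oriented homotopy equivalences.
\item There is a canonical equivalence of field theories $Z_{M\times N,\,c\otimes c'}\simeq Z_{M,c}\otimes Z_{N,c'}$.
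\end{enumerate}
\end{acor}

We conclude the article by classifying operations one at a time. Let $B\to W$ be any map of spaces, and write $M^W_b$ for the fibre of $M^W\to M^B$ over $b$. A \emph{natural operation of type $(W,B)$} with twist $P$ is a family of maps
\[
P\otimes\one[M^Y]\longrightarrow\one[M^{W\sqcup_BY}],
\]
natural in the space $Y$ under $B$ and compatible with adding a disjoint summand to $Y$; see Definition \ref{defn:natop}.

\begin{athm}\label{thm:B}
The space of natural operations of type $(W,B)$ with twist $P$ is equivalent to $\lim_{b\in M^B}\V(P,\one[M^W_b])$. If $B$ is a finite set and $M$ has a fundamental class with twist $P_0$, this is $\V(P\otimes P_0^{\otimes B},\one[M^W])$.
\end{athm}

For example, take a closed connected oriented $d$-manifold and ordinary coefficients $R$, and let $(W,B)=(I,\partial I)$. The natural operations of degree $j$ that attach a chord then form the group $H_{j+2d}(M;R)$. There are none of degree greater than $-d$, and those of degree $-d$ are the multiples of a single one, namely the one that gives the loop product.

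\begin{remark}
Theorem \ref{thm:A} compares any two constructions that are defined on all of $\GrCob$. We do not prove that $\GFT_M$ agrees with the operations of Godin \cite{Go}, which were constructed only for surfaces. That comparison, expected in \cite{Bi}, would follow from any extension of her construction to a string topology in the above sense.
\end{remark}

\begin{remark}
The idea of the proof is to use $M$ itself as a source space. The functor $F$ is representable, so operations natural in the source are determined by their values on graphs attached to $M$, at the identity map of $M$. The difficulty is that these values lie a priori over the whole space $M^M$ of self-maps, and Eilenberg--Moore convergence is not available to restrict them to the identity. It turns out not to be needed, because the relevant fibration is trivial over the identity component of $M^M$ (Lemma \ref{lem:fibre}). This reduces the classification to that of Frobenius structures on one algebra in an explicit $\infty$-category $\W$.
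\end{remark}

\textit{Attributions.} Besides the definition of $\GrCob$ and standard results from \cite{HA}, the only input is a theorem of Barkan and Steinebrunner (Theorem \ref{thm:BS}), on which \cite{Bi} and \cite{BZ} also rest and which we quote from there. The strategy of extending a field theory from a Frobenius algebra comes from \cite{Bi,BSZ,BZ}. The description of Poincar\'e duality by local systems, and the adjunction in Lemma \ref{lem:nondeg}, follow Klein \cite{Kl} and Cnossen \cite{Cn}. The closest earlier uniqueness results known to us concern a single umkehr map: the axiomatic characterisation of Cohen and Klein \cite{CK}, and, for simply connected spaces over a field, the uniqueness of shriek maps due to F\'elix and Thomas \cite{FT}.

\section{Recollections}

We start by recalling $\Gr$ and $\GrCob$, following \cite[Section 2]{BZ}, and the form of Day convolution that we will use. Presheaves on large $\infty$-categories are formed in a larger universe.

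\begin{definition}
The symmetric monoidal subcategory $\Gr\subset\Cospan(\Ss)$ has finite sets as objects. Its morphisms from $A$ to $B$ are the cospans $A\to G\leftarrow B$ in which $G$ is equivalent to a finite graph. It contains $\Fin$ as the cospans whose second leg is an equivalence, and it contains the morphism $\lambda\colon*\to\emptyset$ of Definition \ref{defn:ST}.
\end{definition}

A symmetric monoidal functor $\Fin\to\D$ is a commutative algebra $A$ in $\D$. A morphism $A\to\one$ is \emph{nondegenerate} if the pairing $A\otimes A\to A\to\one$ exhibits $A$ as self-dual.

\begin{theorem}[{Barkan--Steinebrunner, see \cite[Theorem 2.3]{BZ}}]\label{thm:BS}
Let $A\colon\Fin\to\D$ be symmetric monoidal. Evaluation at $\lambda$ identifies the space of symmetric monoidal extensions of $A$ to $\Gr$ with the space of nondegenerate morphisms $A(*)\to\one$.
\end{theorem}

\begin{definition}[\cite{Bi}]
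The symmetric monoidal $\infty$-category $\Gr_\Ss\subset\Cospan(\Fun([1],\Ss))$ has as objects the maps $A\to X$ from a finite set to a space. A morphism from $(A\to X)$ to $(B\to Y)$ is a cospan of arrows consisting of a morphism $A\to G\leftarrow B$ of $\Gr$ over a cospan $X\to G\sqcup_BY\leftarrow Y$. It is \emph{idle} if both maps in the second cospan are equivalences.

The $\infty$-category $\GrCob$ is the symmetric monoidal localisation of $\Gr_\Ss$ at the idle morphisms. The inclusion $\Ss\hookrightarrow\GrCob$ is induced by $X\mapsto(\emptyset\to X)$.
\end{definition}

Let $D_1\colon\Gr_\Ss\to\Gr$ be the projection. By definition, the fibre of $\Gr_\Ss((A\to X),(B\to Y))$ over $G\in\Gr(A,B)$ is
\begin{equation}\label{eq:maps}
\Map_{A/}(X,G\sqcup_BY).
\end{equation}
Hence $D_1$ is a cartesian fibration. Its fibre over $B$ is $\Ss_{B/}$, its transport functors are $Y\mapsto G\sqcup_BY$, and tensor products of cartesian morphisms are cartesian. The pullback $\Fin_\Ss:=\Fin\times_\Gr\Gr_\Ss$ is the $\infty$-category of arrows of spaces with finite source. We write $t\colon\Fin_\Ss\to\Ss$ for the target functor.

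\begin{lemma}\label{lem:pushout}
The space $\ST(M)$ is equivalent to the space of symmetric monoidal extensions of $F\circ t$ from $\Fin_\Ss^\op$ to $\Gr_\Ss^\op$.
\end{lemma}

\begin{proof}
If $Y\to G\sqcup_BY$ is an equivalence, then $H_*(G,B)=0$ by excision. As $G$ is a graph, $B\to G$ is then an equivalence. So the idle morphisms all lie in $\Fin_\Ss$, where they are the morphisms inverted by $t$. The functor $t$ is a localisation at these morphisms, because it has the fully faithful left adjoint $X\mapsto(\emptyset\to X)$, and they are closed under tensor products. Therefore $\GrCob$ is the pushout of $\Ss\leftarrow\Fin_\Ss\to\Gr_\Ss$ in symmetric monoidal $\infty$-categories.
\end{proof}

\begin{remark}\label{rem:lax}
Suppose that a lax symmetric monoidal functor is strong on a symmetric monoidal subcategory containing all objects. Then it is strong, since its structure maps are those of the restriction. We will use this for extensions along $\Fin\subset\Gr$, along $\Fin_\Ss\subset\Gr_\Ss$, and along their variants.
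\end{remark}

\begin{theorem}[{\cite[Section 2.2.6]{HA}}]\label{thm:Day}
Let $\cE\to\cB$ be a symmetric monoidal functor which is a cocartesian fibration, and whose cocartesian morphisms are closed under tensor products. Then there is a map of $\infty$-operads $\cN\to\cB$ with the following properties.
\begin{enumerate}
\item Naturally in a symmetric monoidal functor $\cB'\to\cB$, maps of $\infty$-operads $\cB'\to\cN$ over $\cB$ are the same as lax symmetric monoidal functors $\cB'\times_\cB\cE\to\U$.
\item An object of $\cN$ over $B$ is a functor $\cE_B\to\U$. An operation $(f_1,\dots,f_k)\to g$ over $\phi\colon B_1\otimes\dots\otimes B_k\to A$ is a natural transformation
\[
f_1(Y_1)\otimes\dots\otimes f_k(Y_k)\longrightarrow g\big(\phi_!(Y_1\otimes\dots\otimes Y_k)\big)
\]
of functors on $\cE_{B_1}\times\dots\times\cE_{B_k}$.
\end{enumerate}
\end{theorem}

\section{Field theories relative to \texorpdfstring{$M$}{M}}

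In this section we show that every string topology on $M$ extends to graph cobordisms between spaces under $M$.

\subsection{Spaces under \texorpdfstring{$M$}{M}}
The fold map makes $M$ a commutative algebra in $(\Ss,\sqcup)$, with $\Mod_M(\Ss)=\Ss_{M/}$. We also regard $M$ as the commutative algebra $(\emptyset\to M)$ in $\Fin_\Ss$ and in $\Gr_\Ss$, and we write $\Fin^M_\Ss$ and $\Gr^M_\Ss$ for the $\infty$-operads of modules over it.

\begin{lemma}\label{lem:modules}
The $\infty$-operads $\Fin^M_\Ss$ and $\Gr^M_\Ss$ are symmetric monoidal $\infty$-categories, with tensor product given by pushout over $M$. The functor $\Gr^M_\Ss\to\Gr$ is symmetric monoidal and a cartesian fibration, with fibres $\Ss_{M\sqcup B/}$ and transport functors $Y\mapsto G\sqcup_BY$. Its cartesian morphisms are closed under tensor products, and its pullback to $\Fin$ is $\Fin^M_\Ss$.
\end{lemma}

\begin{proof}
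Let $\D$ be $\Fin_\Ss$ or $\Gr_\Ss$. Since $\Delta^\op$ is weakly contractible, \eqref{eq:maps} shows that a geometric realisation in a fibre $\Ss_{A/}$ is also a colimit in $\D$. These colimits are preserved by tensoring with any object. The presheaves that send them to limits therefore form a symmetric monoidal localisation $\widehat\D$ of $\Psh(\D)$ \cite[2.2.1.9]{HA}. The Yoneda embedding $\D\to\widehat\D$ is fully faithful and symmetric monoidal, and it preserves these colimits.

As $M$ lies over the unit of $\Gr$, a module structure on $(A\to X)$ is a module structure within the fibre $\Ss_{A/}$, that is, a map $M\to X$. The two-sided bar construction of two modules lies in a single fibre, where its realisation is the pushout over $M$. Hence $\Mod_M(\D)$ is closed under the tensor product of $\Mod_M(\widehat\D)$ \cite[4.5.2.1]{HA}, and its projection to $\Gr$ is symmetric monoidal.

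The space of module maps from $(A\to X)$ to $(B\to Y)$ is the totalisation of the spaces of morphisms from $(A\to M^{\sqcup\bullet}\sqcup X)$ to $(B\to Y)$. By \eqref{eq:maps}, its fibre over $G$ is $\Map_{M\sqcup A/}(X,G\sqcup_BY)$. The action of $\Ss$ on $\Gr_\Ss$ preserves cartesian morphisms, so the cartesian morphism from $G\sqcup_BY$ to $Y$ is a module map. By the formula just obtained it is cartesian in $\Gr^M_\Ss$. The claim on tensor products follows from
\[
(G_1\sqcup_{B_1}Y_1)\sqcup_M(G_2\sqcup_{B_2}Y_2)\simeq(G_1\sqcup G_2)\sqcup_{B_1\sqcup B_2}(Y_1\sqcup_MY_2),
\]
and the claim on the pullback follows from the description of mapping spaces.
\end{proof}

\begin{definition}
Let $F^M\colon(\Ss_{M/})^\op\to\U$ be the symmetric monoidal functor
\[
F^M(Y):=\one[\Map_{M/}(Y,M)].
\]
We write $\ST^\rel(M)$ for the space of symmetric monoidal extensions of $F^M\circ t$ from $(\Fin^M_\Ss)^\op$ to $(\Gr^M_\Ss)^\op$.
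\end{definition}

We have $F^M(M\sqcup X)\simeq F(X)$. By Lemma \ref{lem:pushout}, precomposition with the free module functor $X\mapsto M\sqcup X$ therefore gives a map $\rho\colon\ST^\rel(M)\to\ST(M)$.

\begin{proposition}\label{prop:section}
The map $\rho$ admits a section.
\end{proposition}

\subsection{Passing to the fibre over the identity}
The input for Proposition \ref{prop:section} is a formula for $F^M$ in terms of $F$. To work with algebras instead of coalgebras, we pass to opposites.

\begin{notation}
Let $\C:=\U^\op$, and let $\widehat\C:=\Psh(\C)$ with the Day convolution. Let $\ell\colon\Ss^\op\to\V^\op\to\widehat\C$ be the functor $S\mapsto\one[S]$, which takes products of spaces to tensor products. For a map of spaces $E\to Q$, the object $\ell Q$ is a commutative algebra and $\ell E$ is a module over it.
\end{notation}

A map $Q'\to Q$ induces a comparison map
\[
\ell E\otimes_{\ell Q}\ell Q'\longrightarrow\ell(E\times_QQ').
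\]
It is the mate of the equivalence expressing that $\ell$ commutes with restriction of scalars. Thus it is a monoidal natural transformation in $E\in(\Ss_{/Q})^\op$, it is compatible with composites $Q''\to Q'\to Q$, and it is an equivalence when $E$ is a product $Q\times E'$.

From now on we put $Q:=M^M$. The point $\id_M\in Q$ gives an augmentation $\epsilon\colon\ell Q\to\one$.

\begin{lemma}\label{lem:fibre}
For every $Y\in\Ss_{M/}$, the comparison map
\[
\ell(M^Y)\otimes_{\ell Q}\one\longrightarrow\ell\big(\Map_{M/}(Y,M)\big)
\]
is an equivalence in $\widehat\C$.
\end{lemma}

\begin{proof}
Write $Q=Q_0\sqcup Q_1$, where $Q_0$ is the component of the identity, and let $E=E_0\sqcup E_1$ be the corresponding decomposition of $E:=M^Y$. We treat the two maps $*\to Q_0\to Q$ separately.

We first show that $\ell E\otimes_{\ell Q}\ell Q_0\to\ell E_0$ is an equivalence. The $\one[Q]$-comodule $\one[Q]$ is the coproduct of $\one[Q_0]$ and $\one[Q_1]$. Since $\V$ is pointed, the inclusion of $\one[Q_0]$ has the comodule retraction $(\id,0)$. Dually, $\ell Q\to\ell Q_0$ has a section as a map of $\ell Q$-modules. Tensoring with $\ell E$, we see that $\ell E\to\ell E\otimes_{\ell Q}\ell Q_0$ is a split epimorphism. The associated idempotent of $\ell E$ comes from the endomorphism of $\one[E]$ which is the identity on $\one[E_0]$ and zero on $\one[E_1]$. The restriction $\ell E\to\ell E_0$ is a split epimorphism with the same idempotent. The comparison map commutes with these two epimorphisms, so it is an equivalence.

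Next, composition defines a map over $Q_0$
\[
Q_0\times\Map_{M/}(Y,M)\longrightarrow E_0,\qquad(g,r)\mapsto g\circ r.
\]
It is the identity on the fibre over $\id_M$, and $Q_0$ is connected, so it is an equivalence. Thus $E_0$ is a product, and the comparison map for $*\to Q_0$ is an equivalence as well.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:section}]
By Lemma \ref{lem:pushout}, a point of $\ST(M)$ is a symmetric monoidal functor $Z\colon\Gr_\Ss\to\C\subset\widehat\C$ extending $F\circ t$. It sends the algebra $M$ to $\ell Q$. We form the lax symmetric monoidal functor
\[
Z^M\colon\ \Gr^M_\Ss=\Mod_M(\Gr_\Ss)\xrightarrow{\ Z\ }\Mod_{\ell Q}(\widehat\C)\xrightarrow{\ -\otimes_{\ell Q}\one\ }\widehat\C,
\]
where the second functor is base change along $\epsilon$ \cite[4.5.3.1]{HA}. This depends continuously on $Z$, and its restriction to $\Fin^M_\Ss$ depends only on $F$. Lemma \ref{lem:fibre} identifies this restriction with $F^M\circ t$ as a lax symmetric monoidal functor. In particular $Z^M$ takes values in $\C$, and it is strong by Remark \ref{rem:lax}. We obtain a map $\sigma\colon\ST(M)\to\ST^\rel(M)$.

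The composite $\one\to\ell Q\to\one$ is the identity, so $Z^M$ restricts to $Z$ along the free module functor, naturally in $Z$. The resulting identification on $\Fin_\Ss$ is independent of $Z$. Hence $\rho\sigma$ agrees with the identity up to transport along a fixed automorphism of $F$. In particular $\rho\sigma$ is an equivalence, and $\rho$ has a section.
\end{proof}

\section{Local operations and the classification}

We now compute $\ST^\rel(M)$ and deduce Theorem \ref{thm:A}.

\begin{proposition}\label{prop:relative}
The map $\ev\circ\rho\colon\ST^\rel(M)\to\U(\one,\one[M])$ is an inclusion of path components, and its image consists of the fundamental classes.
\end{proposition}

\subsection{The \texorpdfstring{$\infty$}{infinity}-category of local operations}
By Lemma \ref{lem:modules} we may apply Theorem \ref{thm:Day} to $(\Gr^M_\Ss)^\op\to\Gr^\op$. Let $\cN\to\Gr^\op$ be the resulting map of $\infty$-operads. The functor $F^M\circ t$ corresponds to a section $s$ of it over $\Fin^\op$. The value of $s$ at $B$ is the functor
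\[
F_B\colon(\Ss_{M\sqcup B/})^\op\longrightarrow\U,\qquad Y\mapsto\one[\Map_{M/}(Y,M)].
\]
By Theorem \ref{thm:Day}(1) and Remark \ref{rem:lax}, $\ST^\rel(M)$ is the space of sections of $\cN\to\Gr^\op$ that extend $s$. All these sections land in the full suboperad $\cN_F\subset\cN$ spanned by the objects $F_B$.

\begin{lemma}\label{lem:W}
The $\infty$-operad $\cN_F$ is a symmetric monoidal $\infty$-category, and both $s$ and $\cN_F\to\Gr^\op$ are symmetric monoidal. Write $\W$ for the opposite $\infty$-category, and write $B$ for its object $F_B$. Then a morphism $A\to B$ in $\W$ is a triple $(G,P,u)$ with
\[
G\in\Gr(A,B),\qquad P\in\cP,\qquad u\in\lim_{b\in M^B}\V(P,\one[M^G_b]).
\]
The tensor product of morphisms is given by $(u\otimes u')_{(b,b')}=u_b\otimes u'_{b'}$. The composite of $(G,P,u)\colon A\to B$ and $(G',P',u')\colon B\to C$ is $(G\sqcup_BG',P\otimes P',w)$, where for $z\in M^C$ the map $w_z$ is
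\begin{equation}\label{eq:comp}
P\otimes P'\xrightarrow{1\otimes u'_z}P\otimes\one[M^{G'}_z]\simeq\colim_{g\in M^{G'}_z}P\xrightarrow{\colim u_{g|B}}\colim_{g\in M^{G'}_z}\one[M^G_{g|B}]\simeq\one[M^{G\sqcup_BG'}_z].
\end{equation}
\end{lemma}

\begin{proof}
We compute the operations $(F_{B_1},\dots,F_{B_k})\to F_A$ over a given $G\in\Gr(A,B)$, where $B=B_1\sqcup\dots\sqcup B_k$. They are the natural transformations in $\U$
\[
F_{B_1}(Y_1)\otimes\dots\otimes F_{B_k}(Y_k)\longrightarrow F_A\big(G\sqcup_B(Y_1\sqcup_M\dots\sqcup_MY_k)\big).
\]
The indexing category has a terminal object, so it is weakly contractible. Such a transformation is therefore the same as a single twist $P$ and a natural transformation in $\V$ from $P$ tensored with the left side to the right side.

For $b\in M^B$, let $M_b\in\Ss_{M\sqcup B/}$ be the space $M$ with the structure map $(\id,b)$. Fibring over the restriction to $B$ gives
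\[
\Map_{M/}(Y,M)\simeq\colim_{b\in M^B}\Map_{M\sqcup B/}(Y,M_b).
\]
So the left side is the colimit, over $b=(b_1,\dots,b_k)\in M^B$, of the $\V$-valued presheaves represented by $(M_{b_1},\dots,M_{b_k})$. Now
\[
M_{b_1}\sqcup_M\dots\sqcup_MM_{b_k}\simeq M_b,\qquad F_A(G\sqcup_BM_b)\simeq\one[M^G_b].
\]
By the Yoneda lemma, the operations over $G$ are the pairs $(P,u)$ in the statement.

The section $s$ provides an operation $(F_{B_1},\dots,F_{B_k})\to F_B$, given by the monoidal structure of $F^M$. Precomposition with it, also in the presence of further inputs, restricts a natural transformation along $\sqcup_M$. This is the identity on triples $(G,P,u)$, since it preserves the representing objects and their identity maps. Hence these operations are cocartesian. This proves the first sentence of the lemma.

For $k=1$, the transformation corresponding to $u$ is
\begin{equation}\label{eq:local}
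P\otimes F_B(Y)\simeq\colim_{r\in\Map_{M/}(Y,M)}P\xrightarrow{\colim u_{r|B}}\colim_r\one[M^G_{r|B}]\simeq F_A(G\sqcup_BY).
\end{equation}
Indeed, this is natural in $Y$ and has the value $u_b$ at the identity of $M_b$. Composing two such transformations gives \eqref{eq:comp}. Tensoring two of them and evaluating at $(M_b,M_{b'})$ gives the formula for $u\otimes u'$.
\end{proof}

In particular, the morphisms $*\to\emptyset$ of $\W$ over $\lambda$ are the classes $c\colon P\to\one[M]$. The section $s$ makes $*$ a commutative algebra in $\W$, so we may ask when $c$ is nondegenerate.

\begin{lemma}\label{lem:nondeg}
A class $c\colon P\to\one[M]$ is nondegenerate in $\W$ if and only if it is a fundamental class.
\end{lemma}

\begin{proof}
By \eqref{eq:comp}, the pairing $\beta\colon*\sqcup*\to\emptyset$ associated with $c$ is the triple $(*,P,c)$. It exhibits a self-duality if and only if, for all finite sets $A$ and $B$, the map
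\begin{equation}\label{eq:bend}
\W(A,*\sqcup B)\longrightarrow\W(*\sqcup A,B),\qquad f\mapsto(\beta\otimes\id_B)\circ(\id_*\otimes f)
\end{equation}
is an equivalence \cite[4.6.1.6]{HA}.

Let $f=(G,P',u)$. For $b\in M^B$ consider the local system $L_b(m):=\one[M^G_{(m,b)}]$ on $M$. Then $u$ is a family of maps $u_{(-,b)}\colon P'\to p_*L_b$, and $p_!L_b\simeq\one[M^G_b]$. By Lemma \ref{lem:W}, the image of $f$ under \eqref{eq:bend} has the same graph $G$, with the point $*$ moved to the incoming side. Its twist is $P\otimes P'$, and its value at $b$ is
\begin{equation}\label{eq:cap}
P\otimes P'\xrightarrow{1\otimes u_{(-,b)}}P\otimes p_*L_b\xrightarrow{c\cap-}p_!L_b.
\end{equation}
Thus \eqref{eq:bend} lies over an equivalence $\Gr(A,*\sqcup B)\times\cP\to\Gr(*\sqcup A,B)\times\cP$, and on fibres it is induced by cap products with $c$. If $c$ is a fundamental class, it is an equivalence.

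Conversely, suppose that $c$ is nondegenerate. Its copairing lies over the copairing $\emptyset\to*\leftarrow*\sqcup*$ of $\Gr$ and has twist $P^{-1}$. Writing $\Omega(m,m')$ for the space of paths in $M$ from $m$ to $m'$, the copairing is therefore a family of maps
\[
\gamma_{m,m'}\colon P^{-1}\longrightarrow\one[\Omega(m,m')],\qquad(m,m')\in M\times M.
\]
By \eqref{eq:cap}, the two triangle identities imply that the maps
\begin{align}
\one\xrightarrow{c\otimes1}\one[M]\otimes P^{-1}&\xrightarrow{\colim_m\gamma_{m,m'}}\colim_m\one[\Omega(m,m')]\simeq\one,\label{eq:T1}\\
\one\xrightarrow{c\otimes1}\one[M]\otimes P^{-1}&\xrightarrow{\colim_{m'}\gamma_{m,m'}}\colim_{m'}\one[\Omega(m,m')]\simeq\one\label{eq:T2}
\end{align}
are equivalences, for every $m'$ and for every $m$ respectively.

Put $K:=P^{-1}\otimes p_!$. The class $c$ defines a transformation $\eta\colon\id\to Kp^*$. The family $\gamma$ defines a transformation $\varepsilon\colon p^*K\to\id$, whose value on $L$ at $m'$ is
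\[
\colim_mP^{-1}\otimes L(m)\xrightarrow{\gamma}\colim_m\one[\Omega(m,m')]\otimes L(m)\simeq L(m').
\]
The composite $p^*V\to p^*Kp^*V\to p^*V$ is, at $m'$, the map \eqref{eq:T1} tensored with $V$. So it is an equivalence. The composite $K\to Kp^*K\to K$ is a transformation of colimit-preserving functors, so it suffices to test it on the local systems $\one[\Omega(m,-)]\otimes V$, which generate under colimits. There it is the map \eqref{eq:T2} tensored with $P^{-1}\otimes V$, hence an equivalence.

Since both triangle composites are invertible, $\eta$ is the unit of an adjunction $p^*\dashv K$. Consequently the map $p_*\to Kp^*p_*\to K$ is an equivalence. This map is the cap product with $c$, tensored with $P^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relative}]
By Lemma \ref{lem:W} and Remark \ref{rem:lax}, $\ST^\rel(M)$ is the space of symmetric monoidal sections of $\W\to\Gr$ that extend $s$. This is the fibre over $\id_\Gr$ of the map
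\[
\Fun^\otimes_{\Fin/}(\Gr,\W)^\simeq\longrightarrow\Fun^\otimes_{\Fin/}(\Gr,\Gr)^\simeq.
\]
Applying Theorem \ref{thm:BS} to the source and the target identifies it with the space of nondegenerate morphisms $*\to\emptyset$ of $\W$ over $\lambda$. By Lemma \ref{lem:nondeg}, this is the union of the components of fundamental classes in $\U(\one,\one[M])$.

The identification records the value of a section at $\lambda$, which is the operation $F^M(M)\to F^M(M\sqcup*)$. It is therefore the map $\ev\circ\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We can now combine the two propositions.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\sigma$ be a section of $\rho$, which exists by Proposition \ref{prop:section}. Then
\[
(\ev\circ\rho)\circ(\sigma\rho)\simeq\ev\circ\rho.
\]
The map $\ev\circ\rho$ is a monomorphism by Proposition \ref{prop:relative}, so $\sigma\rho\simeq\id$. Thus $\rho$ is an equivalence, and the theorem follows from Proposition \ref{prop:relative}.
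\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A1}]
A class $c\colon P\to\one[M]$ is fundamental if and only if, for all $V$ and $L$, the map
\[
\theta_c\colon\Map(p^*V,L)\longrightarrow\V(P\otimes V,p_!L),\qquad f\mapsto p_!(f)\circ(c\otimes1)
\]
is an equivalence. Suppose that a fundamental class $c_0$ exists, with twist $P_0$. Then $\theta_{c_0}$ identifies the classes $c$ with twist $P$ with the maps $a\colon p^*(P_0^{-1}\otimes P)\to p^*\one$. The map $\theta_c$ is precomposition with $a$ followed by $\theta_{c_0}$. So $c$ is fundamental if and only if $a$ is an equivalence.

By Theorem \ref{thm:A}, $\ST(M)$ is therefore the fibre of $\Pic(\V)\to\Map(M,\Pic(\V))$ over the constant local system $p^*\one$. After choosing a base point of $M$, this fibre is $\Map_*(M,\mathrm{Aut}(\one))$. For a discrete ring $R$ the space $\mathrm{Aut}(\one)=R^\times$ is discrete, so the fibre is contractible when $M$ is connected.

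If there is no fundamental class, then $\ST(M)$ is empty by Theorem \ref{thm:A}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:A2}]
The map $\ev$ is natural with respect to equivalences of $M$. Taking the limit over $S$ of the equivalences of Theorem \ref{thm:A} gives (1).

For (2), the pointwise tensor product $Z_{M,c}\otimes Z_{N,c'}$ is a symmetric monoidal extension of $X\mapsto\one[M^X]\otimes\one[N^X]\simeq\one[(M\times N)^X]$, and its value at $\lambda$ is $c\otimes c'$. By Theorem \ref{thm:A}, this class is fundamental and determines the extension.
\end{proof}

\begin{remark}
Since $\rho$ is an equivalence, every string topology is given by formula \eqref{eq:local}, applied to spaces of the form $M\sqcup Y$. That is, the operation $P\otimes\one[M^Y]\to\one[M^{G\sqcup_BY}]$ is the colimit of a map of local systems on $M^Y$, pulled back from $M^B$. In particular all higher string operations are defined with arbitrary local coefficients on $M^Y$. This locality is a consequence of Definition \ref{defn:ST}, not part of it.
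\end{remark}

\section{Natural operations}

In this section we prove Theorem \ref{thm:B}. We regard $F$ as a $\V$-valued presheaf on $\Ss$. It is a commutative algebra for the Day convolution, namely the one represented by the commutative algebra $M$.

For a space $B$, disjoint union defines an action of $\Ss$ on $\Ss_{B/}$, and hence an action of $\Psh(\Ss;\V)$ on $\Psh(\Ss_{B/};\V)$. An $F$-module structure on a presheaf $T$ is a coherent system of maps $F(X)\otimes T(Y)\to T(X\sqcup Y)$. For any map $B\to W$, the presheaf $T_W(Y):=F(W\sqcup_BY)$ is an $F$-module in this way. In particular $T_B(Y)=F(Y)$.

\begin{definition}\label{defn:natop}
A \emph{natural operation of type $(W,B)$} with twist $P\in\Pic(\V)$ is a map of $F$-modules $P\otimes T_B\to T_W$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $b\in M^B$, let $h_b$ be the $\V$-valued presheaf represented by $M_b\in\Ss_{B/}$. The identity of $M$ makes $M_b$ an $M$-module, so $h_b$ is an $F$-module. Fibring $M^Y$ over $M^B$ gives an equivalence of $F$-modules $T_B\simeq\colim_bh_b$.

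We resolve $h_b$ by the bar construction, whose terms are free modules on the presheaves represented by $M^{\sqcup k}\sqcup M_b$. By the Yoneda lemma, the space of module maps $P\otimes h_b\to T_W$ is
\[
\mathrm{Tot}\ \V\big(P,T_W(M^{\sqcup\bullet}\sqcup M_b)\big)\simeq\mathrm{Tot}\ \V\big(P,\one[Q]^{\otimes\bullet}\otimes\one[M^{W\sqcup_BM_b}]\big).
\]
The first coface comes from the module structure of $T_W$ and inserts the point $\id_M\in Q$. The other cofaces come from fold maps, so they are the diagonal of $Q$ and the coaction. The cosimplicial object on the right is thus the opposite of the bar construction in Lemma \ref{lem:fibre}, for $Y=W\sqcup_BM_b$.

We apply that lemma with $\cP$ trivial. The Yoneda embedding $\V^\op\to\Psh(\V^\op)$ reflects colimits, so the totalisation is
\[
\V\big(P,\one[\Map_{M/}(W\sqcup_BM_b,M)]\big)\simeq\V(P,\one[M^W_b]).
\]
Taking the limit over $b$ proves the first statement.

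If $B$ is finite and $M$ has a fundamental class with twist $P_0$, then taking the cap product in each factor of $M^B$ gives
\[
P_0^{\otimes B}\otimes\lim_b\one[M^W_b]\simeq\colim_b\one[M^W_b]\simeq\one[M^W].
\]
This proves the second statement.
\end{proof}

\begin{thebibliography}{BSZ}

\bibitem[BSZ]{BSZ} S.~Barkan, J.~Steinebrunner and A.~Y.~Zhang, \emph{Open 2D TFTs admit initial open-closed extensions}, arXiv:2509.02553.

\bibitem[Bi]{Bi} A.~Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

\bibitem[BZ]{BZ} A.~Bianchi and A.~Y.~Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem[CS]{CS} M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem[Cn]{Cn} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

\bibitem[CK]{CK} R.~L.~Cohen and J.~R.~Klein, \emph{Umkehr maps}, Homology Homotopy Appl. \textbf{11} (2009), 17--33.

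\bibitem[FT]{FT} Y.~F\'elix and J.-C.~Thomas, \emph{String topology on Gorenstein spaces}, Math. Ann. \textbf{345} (2009), 417--452.

\bibitem[Go]{Go} V.~Godin, \emph{Higher string topology operations}, arXiv:0711.4859.

\bibitem[Kl]{Kl} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher Algebra}, 2017.

\end{thebibliography}

\end{document}
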